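\documentclass{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,pifont}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[Large-data steady states of the Landau--Coulomb equation]{Existence of large-data steady states of the Landau--Coulomb equation with an external force in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q20, 35Q84, 82C40, 82D10}
\keywords{Landau equation, Coulomb potential, non-equilibrium steady states, renormalized solutions, compensated integrability}

\begin{document}

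\begin{abstract}
We consider the stationary Landau equation with Coulomb potential in a bounded Lipschitz domain of $\R^3$, with prescribed inflow. The particles feel an external force, such as gravity or a uniform electric field, which may be arbitrarily weak but not zero. We prove that a renormalized solution with finite mass, energy and entropy dissipation exists for every inflow with finite fluxes of mass, energy and entropy. We assume no smallness and no symmetry, and the collision kernel is not truncated. Non-equilibrium steady states of this equation were previously known only near a Maxwellian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gas that exchanges particles and heat with several reservoirs is not expected to relax to a Maxwellian. It should settle instead in a non-equilibrium steady state (NESS), which carries currents and produces entropy. For the collisional equations of kinetic theory, even the existence of such a state is poorly understood when the reservoirs are far from a common equilibrium. The $H$ theorem bounds the entropy of an evolving solution, but for a steady one it only bounds the flux and the production of entropy.

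In this paper we construct a NESS for the Landau--Coulomb equation, the basic collisional model of plasma physics, in three dimensions and for boundary data of any size. We need an external force, and we use it only to bound the total mass.

\subsection{Framework}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outward normal $n_x$. We equip the sets $\Sigma_\pm=\{(x,v)\in\partial\Omega\times\R^3:\pm n_x\cdot v>0\}$ with the measure $d\mu=|n_x\cdot v|\,dS_x\,dv$, and we study
\begin{equation}\label{eq:L}
v\cdot\nabla_xf+E(x)\cdot\nabla_vf=Q(f)\quad\text{in }\OO:=\Omega\times\R^3,\qquad f=f_b\quad\text{on }\Sigma_-.
\end{equation}
Writing $f_*=f(x,v_*)$, the collision operator is
\[
Q(f)=\Div_v\int_{\R^3}a(v-v_*)\,(f_*\nabla f-f\nabla f_*)\,dv_*,\qquad a(z)=\frac{|z|^2I-z\otimes z}{|z|^3}.
\]
We set $b=\Div a=-2z/|z|^3$, so that $\Div b=-8\pi\delta_0$. With $\bar a=a*_vf$ and $\bar b=b*_vf$ we have $Q(f)=\Div_v(\bar a\nabla f-\bar bf)$. The entropy dissipation of $g=g(v)\geq0$ on a set $U\subset\R^3$ is
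\[
D(g;U)=\frac12\iint_{U\times U}gg_*\,\frac{|(v-v_*)\times(\nabla\log g-\nabla\log g_*)|^2}{|v-v_*|^3}\,dv\,dv_*,
\]
where $\sqrt g\,\nabla\log g$ stands for $2\nabla\sqrt g$.

We assume that $f_b\ge0$ satisfies
\begin{equation}\label{eq:data}
\int_{\Sigma_-}f_b\,(1+|v|^2+\log_+f_b)\,d\mu<\infty .
\end{equation}
We also assume that $E\in L^\infty(\Omega;\R^3)$ and that there is a Lipschitz vector field $\Psi$ with
\begin{equation}\label{eq:force}
E(x)\cdot\Psi(x)\ge1,\qquad v\cdot\nabla\Psi(x)v\ge|v|^2\qquad\text{for a.e. }x\in\Omega\text{ and all }v\in\R^3.
\end{equation}
This holds if $E\cdot e\ge c>0$ for a fixed vector $e$: take $\Psi=x+Ke$ with $K$ large. In particular it holds for every nonzero constant force. It also holds if $E\cdot(x-x_0)\ge c>0$, as around a repelling electrode. The force need not be a gradient.

\subsection{Main result}
We use the stationary version of Villani's renormalized solutions with defect measure \cite{V,AV}. Let $\mathfrak B$ be the set of concave nondecreasing $\beta\in C^2([0,\infty))$ such that $\beta(0)=0$ and $\beta'$ has compact support. We put $\gamma(s)=\beta(s)-s\beta'(s)\geq 0$. For smooth $f$, integration by parts gives $\int Q(f)\beta'(f)\varphi\,dv=\int(I_1+I_2-I_3)\,dv$, where
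\begin{equation}\label{eq:I}
I_1=|\beta''(f)|\,\varphi\,\bar a\nabla_vf\cdot\nabla_vf,\quad
I_2=\beta(f)\,(\bar a:\nabla_v^2\varphi+2\bar b\cdot\nabla_v\varphi),\quad
I_3=8\pi f\gamma(f)\varphi .
\end{equation}

\begin{theo}\label{theo:main}
Assume \eqref{eq:data} and \eqref{eq:force}. There are $f\ge0$ on $\OO$ and $f^+\ge0$ on $\Sigma_+$ such that $\sqrt{f(x,\cdot)}\in H^1_{\rm loc}(\R^3)$ for a.e.\ $x$,
\begin{equation}\label{eq:finite}
\int_\OO(1+|v|^2)f+\int_\Omega D(f(x,\cdot);\R^3)\,dx<\infty,\qquad \int_{\Sigma_+}f^+d\mu=\int_{\Sigma_-}f_b\,d\mu,
\end{equation}
and $f$ is a renormalized solution of \eqref{eq:L}. This means that for all $\beta\in\mathfrak B$ and $0\le\varphi\in C_c^\infty(\R^6)$,
\begin{multline}\label{eq:ren}
\int_{\Sigma_+}\beta(f^+)\varphi\,d\mu-\int_{\Sigma_-}\beta(f_b)\varphi\,d\mu-\int_\OO\beta(f)\,(v\cdot\nabla_x\varphi+E\cdot\nabla_v\varphi)\\
\ge\int_\OO(I_1+I_2-I_3).
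\end{multline}
\end{theo}

The test functions need not vanish at $v=0$ or on $\partial\Omega$. The terms $I_2$ and $I_3$ are integrable because $f\in L^1$, and \eqref{eq:ren} shows that $I_1$ is integrable too. Multiplying $f$ by a constant changes the Knudsen number, so all Knudsen numbers are covered. One may take for $f_b$ a half-Maxwellian whose density, velocity and temperature vary by arbitrary amounts along the wall.

\begin{rem}
As in \cite{V}, the mass balance turns the inequality into an equation when $f$ is regular. Suppose that $f$ is smooth up to the boundary and decays rapidly in $v$. Then \eqref{eq:ren} gives $v\cdot\nabla_xf+E\cdot\nabla_vf\ge Q(f)$ in $\OO$, $f\ge f_b$ on $\Sigma_-$ and $f\le f^+$ on $\Sigma_+$. Integrating the first inequality and using \eqref{eq:finite}, we see that all three are equalities.
\end{rem}

\begin{rem}
The case $E=0$ is not covered. Our proof would apply to it if the approximate solutions of Section~\ref{sec:approx} had bounded mass, which we cannot show. We make no claim about uniqueness, about regularity, or about equality in \eqref{eq:ren}.
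\end{rem}

\subsection{Physical motivation and state of the art}
Equation \eqref{eq:L} describes charged particles which are emitted and absorbed by the walls of a vessel, and which move in a given field. We review the closest results.

\smallskip\noindent$\bullet$ For the stationary Landau--Coulomb equation, C.~Kim and J.~Seo \cite{KS} recently constructed a NESS without force, both for inflow and for non-isothermal diffuse reflection. They also proved local uniqueness and stability. Their data are small perturbations of a global Maxwellian. We know of no earlier existence result for large data.

\smallskip\noindent$\bullet$ The evolution problem in a domain has been studied near equilibrium in \cite{GHJO,CM,OW}. For large data, P.-L.~Lions \cite{L} proved compactness of solutions of the Cauchy problem, and C.~Villani \cite{V} and R.~Alexandre and C.~Villani \cite{AV} constructed renormalized solutions. These large-data results rest on a bound for $\int f\log f$.

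\smallskip\noindent$\bullet$ For the Boltzmann equation with angular cutoff, R.~Esposito, Y.~Guo, C.~Kim and R.~Marra \cite{EGKM} constructed a NESS for nearly constant wall temperature. Large data were treated by L.~Arkeryd and A.~Nouri, in a slab \cite{AN1}, between coaxial cylinders \cite{AN3}, and in several dimensions when collisions at small velocities are suppressed \cite{AN2}. The idea of extracting compactness from the entropy dissipation, in place of the entropy, is theirs.

\subsection{First observations and strategy of the proof}
Formally, the multipliers $1$, $|v|^2$, $\log f$ and $v\cdot\Psi(x)$ bound the mass, the energy and the entropy dissipation. The pressure tensor $P(f)=\int v\otimes v\,f\,dv$ has integrable divergence, so an inequality of D.~Serre \cite{S} also bounds $\int(\det P(f))^{1/2}dx$.

These bounds still allow approximate solutions to concentrate into \emph{beams}, that is, into tall narrow peaks in $v$ whose position depends on $x$. For the Coulomb kernel this is a real obstacle. The function $\gamma$ is a positive constant near infinity, so a beam contributes to $I_3$ in proportion to its mass, and with the wrong sign. It could thus leave an absorption term in the limit, like the small holes of Cioranescu and Murat \cite{CiM}. We do not exclude beams. We show that they can be removed from the test functions at no cost.

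\smallskip\noindent\ding{172} \emph{Shape in velocity.} A local form of Desvillettes' inequality \cite{D} shows that most of a high level set of $f(x,\cdot)$ lies in small cubes which it fills up to a small power of the level. Around these cubes $f$ is mostly small.

\smallskip\noindent\ding{173} \emph{Thickness in space.} The entropy dissipation makes collisions weak at high levels. By velocity averaging, beams cannot then be too thin in $x$.

\smallskip\noindent\ding{174} \emph{Cut-off functions.} We cover the beams by cut-offs which are elongated along the flow in $x$ and are logarithms of Newtonian potentials in $v$.

\smallskip\noindent\ding{175} \emph{Passage to the limit.} Outside the cut-offs, $I_2$ and $I_3$ converge and $I_1$ is lower semicontinuous.

\subsection{Structure of the paper}
Section~\ref{sec:tool} contains the estimates in velocity and an averaging lemma. We construct approximate solutions in Section~\ref{sec:approx} and the cut-offs in Section~\ref{sec:cut}. Theorem~\ref{theo:main} is proved in Section~\ref{sec:proof}.

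\subsection{Notation}
We write $B(c,s)$ for a ball, $B_s=B(0,s)$, and $2B$ for the double of a ball $B$. The section at $x$ of a set $H\subset\R^6$ is $H(x)$. The norm $\|\cdot\|_1$ also denotes the total variation of a measure.

We fix $\alpha=1/2400$ and a small absolute constant $\eta>0$. In exponents, $C$ is a numerical constant. Only finitely many of these occur, and $\eta$ is so small that every $C\eta$ is less than $\alpha/100$. The constants in $\lesssim$ may depend on the data, on $\eta$, on a fixed radius $R\ge1$, and on fixed functions such as $\beta$ and $\varphi$.

\section{Toolbox}\label{sec:tool}

\subsection{Estimates in the velocity variable}
In this subsection $n\ge20R$, the function $g\ge0$ satisfies $\sqrt g\in H^1(B_n)$, and $w$ is a number with
\begin{equation}\label{eq:w}
w\ge1+\int_{\R^3}(1+|v|^2)g\,dv+(\det P(g))^{1/2}+D(g;B_n).
\end{equation}
We recall that for $0\le h\le1$, by rearrangement,
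\begin{equation}\label{eq:rear}
\sup_{v_*}\int h(v)|v-v_*|^{-p}\,dv\lesssim\Big(\int h\Big)^{1-p/3},\qquad p=1,2.
\end{equation}
The first lemma follows the method of \cite{D}, but it is local and needs no entropy bound.

\begin{lem}\label{lem:fisher}
Let $B$ be a ball of radius $L$ with $2B\subset B_n$, and let $0<\theta\le1$.
\begin{enumerate}
\item If $\int_B\min(g,1)\ge\theta L^3$, then
$\|g\|_{L^3(B)}+\int_B|\nabla\sqrt g|^2\lesssim\theta^{-6}\log^2(2+w/L^3)\,w/L^2$.
\item If $L\le2R$ and $\inf_c\int_Bg|v-c|^2\ge\theta wL^2$, then $\|g\|_{L^3(B)}\lesssim\theta^{-8}w/L^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We translate and dilate the variable $v$ so that $B=B_1$. Then $\int_{B_2}g$ and $D(g;B_2)$ are at most $M:=w/L^3$. Fix $\chi_1\in C_c^\infty(B_2;[0,1])$ equal to $1$ on $B_1$. We set
\[
h=\chi_1^2\frac g{1+g},\quad\Lambda=\log(2+M)\quad\text{in case (1)},\qquad h=\chi_1^2g,\quad\Lambda=M\quad\text{in case (2)}.
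\]
Let $\xi=\nabla\log g$. Then $h\xi$ equals $\chi_1^2\nabla\log(1+g)$ or $\chi_1^2\nabla g$. Integration by parts and Jensen's inequality give $|\int h\xi p|\lesssim\Lambda$ for every quadratic polynomial $p$ with bounded coefficients.

Let $m=\int h$ and let $c$ be the barycentre of $h$. Let $t_1\ge t_2\ge t_3$ be the eigenvalues of $\int h\,(v-c)\otimes(v-c)$, with orthonormal eigenvectors $e_k$. For $v\in B_2$,
\[
\int h_*\,\big[(v-v_*)\times(\xi-\xi_*)\big]\,\big((v_*-c)\cdot e_k\big)\,dv_*=-t_k\,e_k\times\xi(v)+O(\Lambda).
\]
We apply the Cauchy--Schwarz inequality, integrate against $g(v)$ and use $h\le g$. This gives
\begin{equation}\label{eq:des}
t_k^2\int_{B_2}g\,|e_k\times\xi|^2\lesssim(\Lambda^2+m)M .
\end{equation}
Since $|\xi|^2\le|e_1\times\xi|^2+|e_2\times\xi|^2$, it remains to bound $t_2$ from below and to apply Sobolev's inequality to $\sqrt g$.

In case (1) we have $h\le1$ and $\theta/2\le m\lesssim1$. Half of the mass of $h$ therefore lies at distance $\gtrsim\theta$ from any given plane, and $t_2\gtrsim\theta^3$.

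In case (2) we have $M\gtrsim1$, $\theta M\le m\le M$ and $t_1\ge\theta M/3$. So \eqref{eq:des} with $k=1$ gives $\int_{B_2}g|\xi\cdot e_2|^2\lesssim\theta^{-2}M$. Hence
\[
m^2=\Big(\int((v-c)\cdot e_2)\,\partial_{e_2}h\Big)^2\le t_2\int\frac{|\partial_{e_2}h|^2}h\lesssim t_2\,\theta^{-2}M,
\]
and $t_2\gtrsim\theta^4M$.
\end{proof}

\begin{lem}\label{lem:gain}
For every $A>0$ we have $\int\min(g,A)\lesssim(wA)^{2/5}$. Moreover,
\begin{equation}\label{eq:gain}
\int_{B_R}\min(g,1)\,\big((|a|+|b|)*g\big)\,dv\lesssim w^{1-4\alpha}+w/n^2 .
\end{equation}
\end{lem}

\begin{proof}
For any set $H$ we have $\det\int_Hv\otimes v\gtrsim|H|^5$. Indeed, a volume-preserving linear map makes this matrix scalar, and $\int_H|v|^2\gtrsim|H|^{5/3}$. Thus $s^3|\{g>s\}|^5\lesssim w^2$, and the first claim follows by integrating in $s\in(0,A)$.

Let $\theta=w^{-1/200}$. If $\int_{B_R}\min(g,1)\le\theta$, then \eqref{eq:rear} bounds the left side of \eqref{eq:gain} by a multiple of $w\theta^{1/3}=w^{1-4\alpha}$. Otherwise let $L=\min(R/\theta,n/2)$, so that $\int_{B_L}\min(g,1)\gtrsim\theta^4L^3$. Lemma~\ref{lem:fisher}(1) gives $\|g\|_{L^3(B_L)}\lesssim w^{9/8}$. With $A=w^{5/4}$ we obtain
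\[
\int g\lesssim(wA)^{2/5}+A^{-2}\|g\|_{L^3(B_L)}^3+w/L^2\lesssim w^{99/100}+w/n^2,
\]
and we conclude by \eqref{eq:rear} again.
\end{proof}

The next lemma describes the shape of a beam.

\begin{lem}\label{lem:beam}
Let $A$ be large in terms of $R$ and $\eta$. Assume that $1\le W\le A$ and $W\le w\le A^\eta W$, and tile $\R^3$ by cubes of side $d=(W/A)^{1/3}$. Let $H\subset\{g\ge A\}\cap B_{2R}$. We call a cube $\mathcal Q$ \emph{full} if $|H\cap\mathcal Q|\ge A^{-55\eta}d^3$.
\begin{enumerate}
\item The part $H'$ of $H$ outside the full cubes satisfies $|H'|\le A^{-2\eta}d^3$.
\item If $v_*\in H$ lies in a full cube and $A^{15\eta}d\le s\le4R$, then $\int_{B(v_*,s)}\min(g,1)\le A^{-\eta}s^3$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $|H'|>A^{-2\eta}d^3$. Among balls $B$ of radius $L\le2R$, choose one which maximizes $L^{-\eta}|H'\cap B|$, and let $m=|H'\cap B|$. Comparison with $B_{2R}$ gives $L^3\gtrsim m\gtrsim L^\eta|H'|$. Since $d^3\ge1/A$, we deduce that $L\gtrsim A^{-1/2}$, and then that $m\gtrsim A^{-3\eta}d^3$.

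By maximality, a ball of radius $2^{-1/\eta}L$ meets $H'$ in measure at most $m/2$. Therefore
\[
\inf_c\int_Bg|v-c|^2\gtrsim AmL^2\gtrsim A^{-4\eta}wL^2 .
\]
Lemma~\ref{lem:fisher}(2) gives $Am^{1/3}\lesssim A^{33\eta}Ad^3/L^2$, so $L\lesssim A^{17\eta}d$. Then $B$ meets $O(A^{51\eta})$ cubes, and the definition of $H'$ gives $m\lesssim A^{-4\eta}d^3$. This is a contradiction for large $A$.

(2) The ball $B(v_*,s)$ contains the full cube. If the claim failed, Lemma~\ref{lem:fisher}(1) would give
$A\,(A^{-55\eta}d^3)^{1/3}\lesssim A^{7\eta}(\log A)^2Ad^3/s^2$.
Hence $s\lesssim A^{13\eta}d$, which is false for large $A$.
\end{proof}

\subsection{Estimates in the space variable}
We use the following case of Serre's inequality.

\begin{theo}[{\cite[Theorem 2.3]{S}}]\label{theo:serre}
Let $P\in L^{3/2}(\R^3)$ be a compactly supported field of symmetric nonnegative $3\times 3$ matrices whose divergence is a finite measure. Then $\int(\det P)^{1/2}\lesssim\|\Div P\|_1^{3/2}$.
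\end{theo}

We also need an averaging lemma in the spirit of \cite{GLPS,DLM}, with explicit dependence on the size of the velocity window.

\begin{lem}\label{lem:av}
Let $u\in L^1(\R^6)$ satisfy $0\le u\le1$ and $v\cdot\nabla_xu=\Div_vG+S$, where $G$ and $S$ are finite measures. Fix $\omega\in C_c^\infty(\R^3)$. Given $c\in\R^3$ and $d>0$, set $\omega_c=\omega((\cdot-c)/d)$ and $\bar u=d^{-3}\int u\,\omega_c\,dv$. Let $m$ and $s$ be the masses of $d^{-3}u$ and $d^{-3}(|S|+|G|/d)$ on $\R^3\times\supp\omega_c$. Then
\[
\|\bar u(\cdot+z)-\bar u\|_2^2\lesssim m/N+N^3s\,\ell/d
\]
whenever $\ell>0$, $N\ge1$ and $z=tc+z'$ with $|t|\le\ell/d$ and $|z'|\le2\ell$.
\end{lem}

\begin{proof}
Let $\bar u_r(x)=d^{-3}\int u(x-rv,v)\omega_c\,dv$. Let $1=\sum_{j\ge0}P_j$ be a Littlewood--Paley decomposition in $x$ at the frequencies $k_j=2^j/(N\ell)$, where $P_0$ contains all frequencies below $k_0$. Testing the equation with $(P_j\phi)(x+rv)\,\omega_c(v)$, where $|\phi|\le1$, and integrating in $r$, we get
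\begin{equation}\label{eq:stream}
\|P_j(\bar u_r-\bar u)\|_1\lesssim|r|\,s\,(1+|r|dk_j).
\end{equation}
For $j\ge1$ let $N_j=2^{j/4}N$ and $T=N_j/(dk_j)$. Let $\tilde u_j$ be the mean of $\bar u_r$ for the centred Gaussian law in $r$ of variance $T^2$. Its Fourier transform is $d^{-3}\int\hat u(k,v)e^{-T^2(v\cdot k)^2/2}\omega_c\,dv$. The Cauchy--Schwarz inequality in $v$ and \eqref{eq:stream} give
\[
\|P_j\tilde u_j\|_2^2\lesssim m/N_j,\qquad\|P_j(\tilde u_j-\bar u)\|_1\lesssim sTN_j=2^{-j/2}N^3s\,\ell/d .
\]
For $j=0$ we note that $|z-tv|\lesssim\ell$ on $\supp\omega_c$. So $\|P_0(\bar u(\cdot+z)-\bar u_{-t})\|_1\lesssim m/N$, while \eqref{eq:stream} gives $\|P_0(\bar u_{-t}-\bar u)\|_1\lesssim s\ell/d$.

Summing in $j$, we write $y:=\bar u(\cdot+z)-\bar u$ as $y_1+y_2$, with $\|y_1\|_2^2\lesssim m/N$ and $\|y_2\|_1\lesssim m/N+N^3s\ell/d$. Since $|y|\lesssim1$, we have $|y|^2\lesssim|y_1|^2+|y_2|$, and the lemma follows.
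\end{proof}

\section{Study of the approximate problem}\label{sec:approx}

Let $n$ be large, $\eps=n^{-3}$, $V=B_{2n}$ and $f_b^n=\min(f_b,n)\one_{|v|<n}$. Fix $\chi\in C_c^\infty(V;[0,1])$ with $\chi=1$ on $B_n$ and $|\nabla\chi|\lesssim1/n$. Functions on $V$ are extended by zero. For approximate solutions we use the coefficients and the flux
\[
\bar a=a*(\chi f),\quad\bar b=b*(\chi f),\quad\bar r=a*(f\nabla\chi),\quad F=\chi\,\big(\bar a\nabla_vf-(\bar b-\bar r)f\big).
\]
Then $F=\int\chi\chi_*\,a(v-v_*)(f_*\nabla f-f\nabla f_*)\,dv_*$. Let $D_\chi(f)$ be the dissipation with the extra weight $\chi\chi_*$. By symmetry, $\int F\,dv=0$, $\int F\cdot v\,dv=0$ and $\int F\cdot\nabla\log f\,dv=D_\chi(f)$. For any vector field $Y$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:flux}
\int|F\cdot Y|\,dv\le\Big(2D_\chi(f)\int f\,\bar aY\cdot Y\,dv\Big)^{1/2}.
\end{equation}

Let $\rho=\int f\,dv$. On $B_R$ we have $\Div\bar a=\bar b$, $\Div\bar b=-8\pi f$ and $|\bar r|+|\Div\bar r|\lesssim\rho/n^2$. Let $\beta\in\mathfrak B$ and $\varphi\in C_c^\infty(B_R)$, and let $0\le\zeta\le1$ be Lipschitz. Using $f\beta''(f)\nabla f=-\nabla\gamma(f)$ and integrating by parts, we obtain for $f\in H^1(V)$
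\begin{multline}\label{eq:ipp}
-\int F\cdot\nabla\big(\beta'(f)(1-\zeta)\varphi\big)\,dv=\int(1-\zeta)(I_1+I_2-I_3)\,dv\\
+\int\big[\varphi\beta'(f)F-\varphi\gamma(f)\bar b-\beta(f)\bar a\nabla\varphi\big]\cdot\nabla\zeta\,dv+O\Big(\|\beta\|_\infty\big(1+\|\nabla\zeta\|_{L^1(B_R)}\big)\frac\rho{n^2}\Big).
\end{multline}

\begin{prop}\label{prop:approx}
For large $n$ there are nonnegative functions $f_n\in L^2(\Omega;H^1(V))$ and $f_n^+\in L^1(\Sigma_+)$, and a function $\lambda_n:\Omega\to(0,1]$, with the following properties.
\begin{enumerate}
\item With $w_n(x)=1+\int(1+|v|^2)f_n\,dv+(\det P(f_n))^{1/2}+D_\chi(f_n)$, we have
\[
\int_\OO(1+|v|^2)f_n+\int_\Omega\lambda_nw_n+\eps\int_\OO f_n^{3/2}\lesssim1,\qquad\int_\Omega(1-\lambda_n)\le\frac1n .
\]
\item The sequence $(f_n^+)$ is weakly relatively compact in $L^1(d\mu)$, and $\int f_n^+d\mu\to\int f_b\,d\mu$.
\item For $\beta\in\mathfrak B$ and Lipschitz $\phi\ge0$ supported in $\{|v|\le R\}$,
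\begin{multline*}
\int_{\Sigma_+}\beta(f_n^+)\phi\,d\mu-\int_{\Sigma_-}\beta(f_b^n)\phi\,d\mu-\int_\OO\beta(f_n)(v\cdot\nabla_x\phi+E\cdot\nabla_v\phi)\\
\ge-\int_\OO\lambda_nF_n\cdot\nabla_v(\beta'(f_n)\phi)-o(1)\big(\|\phi\|_\infty+\|\nabla_v\phi\|_{L^2(\OO)}\big),
\end{multline*}
where $F_n$ is the flux of $f_n$ and $o(1)$ does not depend on $\phi$.
\item Fix $\phi_0\in C_c^\infty(\R^3;[0,1])$ and $\psi\in C^2([0,\infty);[0,1])$, with $\psi(0)=0$ and $\psi'$ compactly supported in $(0,\infty)$. For $1\le A\le n^8$, the function $u=\one_\Omega\,\phi_0(v)\psi(f_n/A)$ solves $v\cdot\nabla_xu=\Div_vG+S$ in $\R^6$, with
\[
\|u\|_1\lesssim A^{-1},\qquad\|S\|_1\lesssim A^{-1/2},\qquad\|G\|_1\lesssim A^{-1/2-\alpha}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $0<\nu\le\eps$ and $N_0\ge1$. We set $\lambda(x)=(1+\|f(x,\cdot)\|_{L^2}/N_0)^{-1}$ and $\sigma=\eps(1+\sqrt f)$. We look for $0\le f\in H^1(\Omega\times V)$ such that, for all $\phi\in H^1(\Omega\times V)$,
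\begin{multline}\label{eq:weak}
\int_{\Omega\times V}\Big[\nu\nabla_xf\cdot\nabla_x\phi+(\eps\nabla_vf+\lambda F)\cdot\nabla_v\phi-f\,(v\cdot\nabla_x\phi+\chi E\cdot\nabla_v\phi)+\sigma f\phi\Big]\\
+\int_{\Sigma_+}f\phi\,d\mu=\int_{\Sigma_-}f_b^n\phi\,d\mu .
\end{multline}
The proof has five steps.

\medskip\noindent\emph{Step 1. (Fixed point)}
We freeze the coefficients and look for a fixed point, as is done in \cite{EM} for a Fokker--Planck equation with energy-dependent diffusion. So we compute $\lambda,\sigma,\bar a,\bar b,\bar r$ from a given $0\le h\in L^2(\Omega\times V)$. Then $\lambda\bar a$ is bounded. By the Hardy--Littlewood--Sobolev inequality, $\lambda(\bar b-\bar r)$ is bounded in $L^\infty_xL^6_v$. Both bounds are independent of $h$. Also $\sigma\in L^4$, and $H^1(\Omega\times V)\subset L^{8/3}$. The bilinear form in \eqref{eq:weak} is therefore continuous and satisfies G\aa rding's inequality, and the Fredholm alternative applies.

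For positivity we argue as for non-coercive elliptic problems \cite{Dr}, and take $\phi=-\min(f_-/s,1)$. The diffusion terms are nonnegative. The drift terms are bounded by the integral of a fixed $L^1$ function over $\{-s<f<0\}$, so they vanish as $s\to0$. We get $\int\sigma f_-\le0$, that is, $f\ge0$. Applied to $\pm f$ with zero data, this gives uniqueness, hence existence.

The choice $\phi=1$ gives
\begin{equation}\label{eq:mass}
\int\sigma f+\int_{\Sigma_+}f\,d\mu=\int_{\Sigma_-}f_b^n\,d\mu ,
\end{equation}
which bounds $\|f\|_1$. The choice $\phi=f$ and the inequality $\|f\|_2\le s\|f\|_{H^1}+C_s\|f\|_1$ then bound $\|f\|_{H^1}$ independently of $h$. By compactness and uniqueness, $h\mapsto f$ is continuous in $L^2$. Schauder's theorem gives a solution of \eqref{eq:weak}.

\medskip\noindent\emph{Step 2. (Bounds independent of $n,\nu,N_0$)}
We define
\begin{gather*}
X=\int(1+|v|^2)f,\qquad Y=\int\sigma|v|^2f+\int_{\Sigma_+}|v|^2f\,d\mu,\\
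Z=\int\Big(\frac{\nu|\nabla_xf|^2+\eps|\nabla_vf|^2}f+\sigma f\log_+f\Big)+\int_\Omega\lambda D_\chi(f)+\int_{\Sigma_+}f\log_+f\,d\mu+\int_{\Sigma_-}f\,d\mu .
\end{gather*}
Since $\int_Vv\cdot\nabla_vf\ge-3\int_Vf$, the choice $\phi=|v|^2$ gives $Y\lesssim1+X$.

Next we take $\phi=\log(f+s)$ and let $s\to0$. The drift terms are dominated and the diffusion terms are monotone. The force contributes $\int fE\cdot\nabla\chi=O(X)$. The boundary integrand is $f\log f-f$ on $\Sigma_+$. On $\Sigma_-$ it is $f-f_b^n\log f\ge f/2-f_b^n\log(2f_b^n)$. Moreover $\int\sigma f\log_-f\lesssim\eps|V|\lesssim1$ and $f\log_-f\lesssim|v|^2f+e^{-|v|^2/2}$. Hence $Z\lesssim1+X$.

Finally we take $\phi=v\cdot\Psi(x)$. By \eqref{eq:force}, \eqref{eq:mass} and the Cauchy--Schwarz inequality,
\[
X\lesssim\int f\,(v\cdot\nabla\Psi\,v+\chi E\cdot\Psi)\lesssim\sqrt{\eps XZ}+\sqrt Y+1 .
\]
For large $n$ we conclude that $X+Y+Z\lesssim1$. This is our only use of \eqref{eq:force}.

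For $K>1$ we have $\int\sigma f\lesssim\eps\sqrt K+1/\log K$, so $\int\sigma f\to0$ as $n\to\infty$. By Sobolev's inequality, $\int_\Omega\|f(x,\cdot)\|_{L^2}\,dx$ is bounded by a constant which depends only on $n$. We may therefore fix $N_0=N_0(n)$ so that $\int(1-\lambda)\le1/n$.

\medskip\noindent\emph{Step 3. (Renormalization)}
Let $\beta\in C^2$ have a compactly supported derivative, and let $\phi$ be Lipschitz and supported in $\{|v|<n\}$. The test function $\beta'(f)\phi$ gives
\begin{multline}\label{eq:rennu}
\int_{\Sigma_+}\beta(f)\phi\,d\mu-\int_{\Sigma_-}\big[\beta(f)+\beta'(f)(f_b^n-f)\big]\phi\,d\mu-\int\beta(f)(v\cdot\nabla_x\phi+E\cdot\nabla_v\phi)\\
=-\int\Big[(\lambda F+\eps\nabla_vf)\cdot\nabla_v(\beta'(f)\phi)+\nu\nabla_xf\cdot\nabla_x(\beta'(f)\phi)+\sigma f\beta'(f)\phi\Big].
\end{multline}
Suppose that $\beta\in\mathfrak B$ and $\phi\ge0$. Then the bracket on $\Sigma_-$ is at least $\beta(f_b^n)$, and the term $-\beta''(f)(\eps|\nabla_vf|^2+\nu|\nabla_xf|^2)\phi$ on the right is nonnegative.

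Now let $\psi,\phi_0,A$ be as in (4), and let $T=\{f/A\in\supp\psi',\ v\in\supp\phi_0\}$. Choose $\beta_1\in\mathfrak B$ with $\beta_1''\le-1$ on $\supp\psi'$. We apply \eqref{eq:rennu} to $\beta=A\beta_1(\cdot/A)\lesssim\min(\cdot,A)$ and to a fixed smooth $\phi(v)\geq0$ equal to $1$ on $\supp\phi_0$. We use \eqref{eq:ipp} with $\zeta=0$ and note that $\int(|I_2|+I_3)\lesssim A$. This yields $\int_T\lambda\,\bar a\nabla_vf\cdot\nabla_vf\lesssim A^2$. By \eqref{eq:flux},
\begin{equation}\label{eq:T}
\int_T\lambda|F\cdot\nabla_vf|\lesssim A^{3/2},\qquad\int_T\lambda|F|\lesssim A^{1/2}.
\end{equation}
We then apply \eqref{eq:rennu} to $\beta=\psi(\cdot/A)$, with $\phi_0\phi$ in place of $\phi$. It becomes
\[
v\cdot\nabla_xu=\Div_vG+S+\nu\Div_x(\one_\Omega\nabla_xu),\qquad G=\one_\Omega\,\phi_0\big[\beta'(f)(\lambda F+\eps\nabla_vf)-E\beta(f)\big],
\]
where the last gradient of $u$ is taken inside $\Omega$. The collisional part of $S$ is $-\lambda F\cdot(\phi_0\beta''(f)\nabla_vf+\beta'(f)\nabla\phi_0)$, and its mass is $O(A^{-1/2})$ by \eqref{eq:T}. All the other parts, including those on $\Sigma_\pm$, have mass $O(1/A)$. This follows from Step 2 and the bounds $\beta(f)\lesssim f/A$, $|\beta'|\lesssim1/A$ and $|\beta''(f)|\lesssim1/(Af)$.

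\medskip\noindent\emph{Step 4. (The limit $\nu\to0$ for fixed $n$)}
We take $\phi=f$ in \eqref{eq:weak}, and absorb the resulting multiple of $\|f\|_2^2$ by $\eps\int f^{5/2}$. Uniformly in $\nu$, the function $f$ is then bounded in $L^{5/2}\cap L^2_xH^1_v$, its trace is bounded in $L^2(d\mu)$, and $\sqrt\nu\,\nabla_xf$ and $\lambda F$ are bounded in $L^2$.

Thus $v\cdot\nabla_xf=\Div_xH_0+\Div_vH_1+H_2$, where $H_0\to0$ in $L^2$ and $H_1,H_2$ are bounded in $L^{5/3}$. For such sequences the velocity averages are locally compact in $L^{5/3}$, by \cite{PS}. Together with the bounds above, this gives a subsequence which converges in $L^2(\Omega\times V)$ and a.e. We call its limit $f_n$. Then $\lambda\to\lambda_n$ a.e., the coefficients $\lambda\bar a$ and $\lambda(\bar b-\bar r)$ converge in $L^2$, and $\lambda F\rightharpoonup\lambda_nF_n$ in $L^2$. Let $f_n^+$ be a weak limit of the traces on $\Sigma_+$.

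The bounds of Step 2 pass to the limit by lower semicontinuity. With \eqref{eq:mass} and the Dunford--Pettis theorem they give (2). For (3) we pass to the limit in \eqref{eq:rennu}, using the two signs noted after it. The integral on $\Sigma_+$ is upper semicontinuous by concavity. The integral of $\lambda|\beta''(f)|\phi\,\bar a\nabla_vf\cdot\nabla_vf$ is lower semicontinuous, and the remaining terms converge. The error $o(1)$ is $O(\sqrt\eps+\int\sigma f_n)$.

\medskip\noindent\emph{Step 5. (Compensated integrability)}
We test \eqref{eq:weak} with $v\cdot\Psi_1(x)$, for any $\Psi_1\in C_c^\infty(\R^3;\R^3)$, and let $\nu\to0$. By Step 2, $|\int_\Omega P(f_n):\nabla\Psi_1|\lesssim\|\Psi_1\|_\infty$. Theorem~\ref{theo:serre}, applied to $\one_\Omega P(f_n)\in L^2$, completes the proof of (1).

The equation for $u$ passes to the limit, with the same formula for $G$ and the same bound on $S$. For a.e.\ $x$, \eqref{eq:w} holds with $g=f_n(x,\cdot)$ and $w=w_n(x)$. So \eqref{eq:rear} and \eqref{eq:gain} give
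\[
\int_{T(x)}|\bar a|\,dv\lesssim\min\big(w_n(w_n/A)^{2/3},\ w_n^{1-4\alpha}+w_n/n^2\big)\lesssim A^{-2\alpha}w_n .
\]
Here we use the first bound if $w_n\le A^{1/2}$, and otherwise the second one with $A\le n^8$. By \eqref{eq:flux}, the collisional part of $G$ has mass $\lesssim A^{-1/2-\alpha}\int\lambda_nw_n$. The rest of $G$ has mass $O(1/A)$. This proves (4).
\end{proof}

\section{Construction of the cut-off functions}\label{sec:cut}

We pass to a subsequence along which $\int_\OO f_n\one_{f_n<k}$ converges for every integer $k$. If $K_n\to\infty$ slowly enough, then
\begin{equation}\label{eq:bite}
\lim_{k\to\infty}\limsup_{n\to\infty}\int_\OO f_n\one_{k\le f_n<K_n}=0 .
\end{equation}
We take $K_n\le n$ in the set $\mathcal A=\{\exp((1+\eta)^k):k\in\mathbb N\}$. The aim of this section is the following result, in which $\bar b_n=b*(\chi f_n)$.

\begin{prop}\label{prop:cut}
For every $R\ge1$ there are compactly supported Lipschitz functions $\zeta_n:\R^6\to[0,1]$ such that the following quantities tend to zero as $n\to\infty$:
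\begin{enumerate}
\item $\|v\cdot\nabla_x\zeta_n\|_{L^1(\R^6)}$;
\item $\sup_x|\{v\in B_R:\zeta_n(x,v)>0\}|$ and $\sup_{x,v_*}\int_{B_R}|\nabla_v\zeta_n|^2(1+|v-v_*|^{-1})\,dv$;
\item $\int_{\Omega\times B_R}\lambda_n(1-\zeta_n)f_n\one_{f_n\ge K_n}$;
\item $\int_{\Omega\times B_R}\lambda_n\min(f_n,1)\,|\bar b_n|\,|\nabla_v\zeta_n|$.
\end{enumerate}
\end{prop}

In the proof $n$ is large, and we write $f,\lambda,w$ for $f_n,\lambda_n,w_n$.

\subsection{Decomposition of the high levels}
A \emph{class} is a pair $j=(A,W)$ with $A\in\mathcal A\cap[K_n,n^8]$, $W\in\{1,A^\eta,A^{2\eta},\dots\}$ and $W\le A^{3/4}$. We write $A_j$, $d_j$ when the class needs to be specified. There are $O(1)$ classes for each $A$, so
\begin{equation}\label{eq:sum}
\sum_j\frac1{\log A_j}\lesssim\frac1{\log K_n}\longrightarrow0 .
\end{equation}
To a class we attach the scales
\[
d=(W/A)^{1/3},\qquad\ell=d^2A^{(\alpha-1)/2},\qquad\kappa=A^{-\alpha/4}d^{-1/2},\qquad\tau=\kappa\ell .
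\]
They satisfy
\begin{equation}\label{eq:scales}
A^{-1/3}\le d\le A^{-1/12},\qquad A\tau\ge A^{\alpha/4},\qquad\kappa^2d=A^{-\alpha/2},\qquad\tau\le\ell/d .
\end{equation}
We also attach to it the set
\[
H_j=\{(x,v)\in\Omega\times B_{2R}:\ W\le w(x)<A^\eta W,\ A\le f(x,v)<A^{1+\eta}\},
\]
for which $|H_j|\lesssim1/A$ and $|H_j(x)|\le A^\eta d^3$.

We tile the velocity space by cubes $\mathcal Q_c$ with side $d$ and centres $c$. Let $X_c$ be the set of $x$ such that $\mathcal Q_c$ is full for $H_j(x)$, in the sense of Lemma~\ref{lem:beam}. For each $c$ we tile the $x$-space by translates of a box with sides $\ell$, $\ell$ and $\ell+\tau|c|$, the last one parallel to $c$. We call these boxes \emph{cells}. Two points of a cell differ by $tc+z'$ with $|t|\le\tau$ and $|z'|\le2\ell$.

Let $Y_c$ be the part of $X_c$ lying in cells $\Pi$ with $|X_c\cap\Pi|<A^{-57\eta}|\Pi|$. A point $(x,v)\in H_j$ with $v\in\mathcal Q_c$ is called \emph{good} if $x\in X_c\setminus Y_c$. Let $\mathcal G$ be the set of good points of all classes.

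\begin{lem}\label{lem:good}
For $K_n\le\Lambda\le n^8$ we have $\int_{(\Omega\times B_{2R})\setminus\mathcal G}\lambda f\one_{f\ge\Lambda}\lesssim\Lambda^{-\eta/2}$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:approx}(1), the levels above $n^8$ carry mass $O(1/n)$. It therefore suffices to show that each range $A\le f<A^{1+\eta}$ contributes $O(A^{-\eta})$.

If $w(x)>A^{3/4}$, Lemma~\ref{lem:gain} bounds the mass of this range at $x$ by a multiple of $(wA^{1+\eta})^{2/5}\le A^{-\eta}w$. The other points of the range belong to some $H_j$. By Lemma~\ref{lem:beam}(1), the part of $H_j(x)$ outside the full cubes has mass at most $A^{-\eta}w(x)$. Since $\int\lambda w\lesssim1$, it remains to prove that
\begin{equation}\label{eq:Y}
\sum_cd^3|Y_c|\lesssim A^{-1-2\eta}.
\end{equation}

Take $u$ from Proposition~\ref{prop:approx}(4), with $\psi=1$ on $[1,\infty)$ and $\phi_0=1$ on $B_{2R}$. Let $\bar u_c$ be the average of Lemma~\ref{lem:av}, where $\omega\ge0$ equals $1$ on the centred unit cube. Then $\bar u_c\ge A^{-55\eta}$ on $X_c$. The corresponding masses satisfy $\sum_cd^3m_c\lesssim1/A$ and $\sum_cd^3s_c\lesssim A^{-1/2-\alpha}/d$. Let $\langle\bar u_c\rangle$ be the mean of $\bar u_c$ on each cell. Lemma~\ref{lem:av} with $N=A^{\alpha/8}$ gives
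\[
\sum_cd^3\,\|\bar u_c-\langle\bar u_c\rangle\|_2^2\lesssim A^{-1-\alpha/8}.
\]
The cells on which $\langle\bar u_c\rangle\ge A^{-55\eta}/2$ have total volume at most $2A^{55\eta}\|\bar u_c\|_1$, and $Y_c$ occupies a fraction at most $A^{-57\eta}$ of them. On the rest of $Y_c$ we have $|\bar u_c-\langle\bar u_c\rangle|\ge A^{-55\eta}/2$. So the sum in \eqref{eq:Y} is $\lesssim A^{-1-2\eta}+A^{110\eta-1-\alpha/8}$.
\end{proof}

\subsection{The cut-off of one class}
Fix $\chi_0\in C_c^\infty(B_6;[0,1])$ equal to $1$ on $B_5$. We define
\begin{gather*}
k(z,v)=\frac1{\tau\ell^3}\int_{-2\tau}^{2\tau}\chi_0\Big(\frac{z-tv}\ell\Big)dt,\qquad p(v)=\frac d{\sqrt{d^2+|v|^2}},\\
\Phi_j(x,v)=d^{-3}\int_{H_j}k(x-y,v)\,p(v-v')\,dy\,dv' .
\end{gather*}
The function $p$ is superharmonic, and $|\nabla p|\le p/d$. With $\delta=A^{-128\eta}$ we set
\[
\zeta_j=\min\Big\{1,\Big(2+\frac{\log\Phi_j}{\log(1/\delta)}\Big)_+\Big\}.
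\]
Thus $\zeta_j=1$ where $\Phi_j\ge\delta$, and $\zeta_j=0$ outside $\mathcal N_j:=\{\Phi_j>\delta^2\}$.

\begin{lem}\label{lem:zeta}
The following statements hold.
\begin{enumerate}
\item If $(x,v_*)\in H_j$ is good, then $\zeta_j(x,\cdot)=1$ on $B(v_*,A^{15\eta}d)$.
\item We have $\|v\cdot\nabla_x\zeta_j\|_1\lesssim A^{-\alpha/8}$, $\|\nabla_v\zeta_j\|_1\lesssim A^{-1/2}$ and $\sup_x|\mathcal N_j(x)\cap B_R|\lesssim d$.
\item For all $x,v_*\in\R^3$ and $0<s\le4R$,
\[
\frac1s\int_{B(v_*,s)}|\nabla_v\zeta_j(x,v)|^2\,dv\lesssim\frac{\min(1,s/d)^2}{(\log A)^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1. (The kernel)} From the definition,
\begin{equation}\label{eq:k1}
\int k\,dz\lesssim1,\qquad\int|v\cdot\nabla_zk|\,dz\lesssim1/\tau,\qquad\int|\nabla_vk|\,dz\lesssim\kappa .
\end{equation}
Also $k\lesssim\ell^{-2}(\ell+\tau|v|)^{-1}$, and $k(\cdot,v)$ is supported within distance $6\ell$ of the segment $[-2\tau v,2\tau v]$. We claim that
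\begin{equation}\label{eq:k2}
\int\sup_{v\in B(v_*,s)}k(z,v)\,dz\lesssim(1+\kappa s)^2 .
\end{equation}
If $s\le|v_*|/2$, the supremum is $\lesssim\ell^{-2}(\ell+\tau|v_*|)^{-1}$, and it is supported in a tube of radius $O(\ell+\tau s)$ and length $O(\ell+\tau|v_*|)$. Otherwise it is $\lesssim\ell^{-2}|z|^{-1}$ and supported in $\{|z|\lesssim\ell+\tau s\}$. Both cases give \eqref{eq:k2}.

\medskip\noindent\emph{Step 2. (Proof of (1))}
Let $v_*\in\mathcal Q_c$, let $\Pi$ be the cell of $x$, and let $|v-v_*|\le A^{15\eta}d$. Then $|v-c|\le1/\kappa$. For $y\in\Pi$ write $x-y=t_0c+z'$ as above. If $|t-t_0|\le\tau\ell/(\ell+\tau|c|)$, then $|x-y-tv|\le5\ell$. So $k(x-y,v)\ge1/|\Pi|$. Integrating only over $y\in X_c\cap\Pi$ and $v'\in\mathcal Q_c$, we find $\Phi_j(x,v)\gtrsim A^{-(57+55+15)\eta}$. This exceeds $\delta$ for large $A$.

\medskip\noindent\emph{Step 3. (Proof of (2))}
Let $r=A^{258\eta}d$. Since $|H_j(y)|\le A^\eta d^3$, the region $|v-v'|>r$ contributes $O(A^\eta d/r)\le\delta^2/2$ to $\Phi_j$. Hence
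\[
\one_{\mathcal N_j}(x,v)\le2\delta^{-2}d^{-3}\int_{H_j}k(x-y,v)\one_{|v-v'|\le r}\,dy\,dv' .
\]
In particular $\mathcal N_j$ is bounded. Integrating this inequality with the help of \eqref{eq:k1} or \eqref{eq:k2}, we get
\begin{equation}\label{eq:N}
|\mathcal N_j|\lesssim A^{-1+C\eta},\qquad|\mathcal N_j(x)\cap B(v_*,s)|\lesssim A^{C\eta}d^3(1+\kappa s)^2 .
\end{equation}
By \eqref{eq:k1} we also have $|v\cdot\nabla_x\Phi_j|\lesssim A^\eta/\tau$ and $|\nabla_v\Phi_j|\lesssim\Phi_j/d+A^\eta\kappa$. Therefore
\begin{equation}\label{eq:lip}
|v\cdot\nabla_x\zeta_j|\lesssim\frac{A^{C\eta}}\tau\one_{\mathcal N_j},\qquad|\nabla_v\zeta_j|\lesssim\frac1{d\log A}\one_{\mathcal N_j}.
\end{equation}
Statement (2) follows from \eqref{eq:scales}, \eqref{eq:N} and \eqref{eq:lip}.

\medskip\noindent\emph{Step 4. (Proof of (3))}
For $s\le d$ we use \eqref{eq:lip}. For $s\ge d^{9/10}$, \eqref{eq:N} and \eqref{eq:lip} give the bound $A^{C\eta}(d^{1/10}+\kappa^2d)$, which is at most a negative power of $A$.

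Let now $d\le s\le d^{9/10}$. We freeze the direction of the kernel and set
\[
U(v)=d^{-3}\int_{H_j}k(x-y,v_*)\,p(v-v')\,dy\,dv' .
\]
On $B(v_*,s)$, \eqref{eq:k1} gives $|\Phi_j-U|\lesssim A^\eta\kappa s\le A^\eta d^{2/5}$ and $|\nabla_v\Phi_j-\nabla U|\lesssim A^\eta\kappa s/d$. The first error is much smaller than $\delta^2$. On $\mathcal N_j(x)\cap B(v_*,s)$ the functions $U$ and $\Phi_j$ are thus comparable, and
\[
|\nabla_v\zeta_j|\lesssim\frac{|\nabla\log U|}{\log A}+A^{C\eta}\frac{\kappa s}d .
\]
The last term contributes at most $A^{C\eta}\kappa^2s^4/d^2\le A^{C\eta}d^{3/5}$. If the set above is not empty, $U$ is positive and superharmonic. Testing $-\Delta U\ge0$ with $\phi^2/U$ gives $\int\phi^2|\nabla\log U|^2\le4\int|\nabla\phi|^2$. Hence $\int_{B(v_*,s)}|\nabla\log U|^2\lesssim s$, which proves (3).
\end{proof}

\subsection{Proof of Proposition \ref{prop:cut}}
We set $\zeta_n=\max_j\zeta_j$. Almost everywhere we have $|v\cdot\nabla_x\zeta_n|\le\sum_j|v\cdot\nabla_x\zeta_j|$ and $|\nabla_v\zeta_n|\le\one_{\zeta_n<1}\max_j|\nabla_v\zeta_j|$.

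Summing Lemma~\ref{lem:zeta}(3) over dyadic $s$, we get $\int_{B_R}|\nabla_v\zeta_j|^2(1+|v-v_*|^{-1})\,dv\lesssim1/\log A_j$. With Lemma~\ref{lem:zeta}(2) and \eqref{eq:sum}, this proves (1) and (2). Since $\zeta_n=1$ on $\mathcal G$, Lemma~\ref{lem:good} proves (3).

The quantity in (4) is $\lesssim\sum_j\int_\OO\lambda(x)f(x,v_*)\,c_j(x,v_*)\,dx\,dv_*$, where
\[
c_j(x,v_*)=\int_{B_R}\one_{\zeta_n<1}\min(f,1)\,\frac{|\nabla_v\zeta_j|}{|v-v_*|^2}\,dv .
\]
Suppose that $|v_*|<2R$. We split this integral into dyadic shells around $v_*$, and use the Cauchy--Schwarz inequality and Lemma~\ref{lem:zeta}(3) on each one. The sum of $\min(1,s/d_j)$ over dyadic $s\le4R$ is $O(\log A_j)$. Therefore
\begin{equation}\label{eq:c}
c_j(x,v_*)\lesssim\sup_{s\le4R}\Big(s^{-3}\int_{B(v_*,s)}\one_{\zeta_n<1}\min(f,1)\,dv\Big)^{1/2}\lesssim1 .
\end{equation}
We fix $j$, let $\Lambda=\max(K_n,A_j^{1/4})$, and divide the points $(x,v_*)$ into five sets. In the last four, $|v_*|<2R$.

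\smallskip\noindent$\bullet$ If $|v_*|\ge2R$, then $c_j\lesssim\int_{B_R}|\nabla_v\zeta_j|\,dv\lesssim1/\log A_j$.

\smallskip\noindent$\bullet$ The points where $f\le A_j^{1/4}$ contribute $\lesssim A_j^{1/4}\|\nabla_v\zeta_j\|_1\lesssim A_j^{-1/4}$.

\smallskip\noindent$\bullet$ Points where $A_j^{1/4}<f<K_n$ exist only if $A_j<K_n^4$, hence for $O(1)$ classes. By \eqref{eq:c}, their total contribution is $\lesssim\int f\one_{K_n^{1/4}<f<K_n}$. This tends to zero by \eqref{eq:bite}.

\smallskip\noindent$\bullet$ The points outside $\mathcal G$ where $f\ge\Lambda$ contribute $\lesssim A_j^{-\eta/8}$, by \eqref{eq:c} and Lemma~\ref{lem:good}.

\smallskip\noindent$\bullet$ A point of $\mathcal G$ where $f\ge\Lambda$ is good for a class $i$ with $A_i\ge A_j^{1/8}$. The integral in \eqref{eq:c} vanishes for $s\le A_i^{15\eta}d_i$, by Lemma~\ref{lem:zeta}(1). For larger $s$ it is at most $A_i^{-\eta}s^3$, by Lemma~\ref{lem:beam}(2). So $c_j\lesssim A_j^{-\eta/16}$.

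\smallskip\noindent
The total mass is bounded, so summing in $j$ with \eqref{eq:sum} proves (4). \qed

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

We pass to the limit in Proposition~\ref{prop:approx} in three steps.

\medskip\noindent\emph{Step 1. (Compactness)}
We apply Lemma~\ref{lem:av}, with $d=1$, $c=0$ and $\ell=|z|$, to the functions of Proposition~\ref{prop:approx}(4) with $A=1$. By the Riesz--Kolmogorov criterion, the averages $\int\psi(f_n)\omega\,dv$ are relatively compact in $L^2(\Omega)$. By uniform approximation the same holds for $\psi_1(s)=s/(1+s)$ and for $\psi_1^2$.

After extracting a subsequence, for a.e.\ $x$ the functions $\psi_1(f_n(x,\cdot))$ and their squares converge weakly-$*$ in $L^\infty(\R^3)$, and $\lambda_n(x)\to1$. By Fatou's lemma, $\liminf w_n(x)<\infty$ for a.e.\ $x$. We may also assume that $f_n^+\rightharpoonup f^+$ in $L^1(d\mu)$.

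Fix such an $x$ and a subsequence along which $w_n(x)$ is bounded. Either $\min(f_n(x,\cdot),1)\to0$ in $L^1_{\rm loc}$, or Lemma~\ref{lem:fisher}(1) applies on all large balls along a further subsequence and bounds $\sqrt{f_n(x,\cdot)}$ in $H^1_{\rm loc}$. In both cases a subsequence converges locally in measure to an integrable function. The weak limit of $\psi_1(f_n)^2$ is then the square of the weak limit of $\psi_1(f_n)$. So the whole sequence $f_n(x,\cdot)$ converges locally in measure. Call its limit $f(x,\cdot)$; then $f_n\to f$ locally in measure on $\OO$.

The same alternative, with Rellich's theorem and the energy bound, gives the following fact for a.e.\ $x$.

\smallskip
\begin{itemize}
\item[($*$)] Suppose that $f(x,\cdot)\ne0$. Along any subsequence with $w_n(x)$ bounded, we have $\sqrt{f_n}\rightharpoonup\sqrt f$ in $H^1_{\rm loc}$ and $f_n\to f$ in $L^1(\R^3)$. Hence $\bar a_n\to a*f$ and $\bar b_n\to b*f$ in $L^1_{\rm loc}$.
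\end{itemize}

\smallskip\noindent
In particular $D(f(x,\cdot);\R^3)\le\liminf w_n(x)$. Fatou's lemma and Proposition~\ref{prop:approx}(1)--(2) now give \eqref{eq:finite}.

\medskip\noindent\emph{Step 2. (Transport and boundary terms)}
Fix $\beta\in\mathfrak B$ and $0\le\varphi\in C_c^\infty(\R^3\times B_R)$. We use Proposition~\ref{prop:approx}(3) with $\phi=(1-\zeta_n)\varphi$. By Proposition~\ref{prop:cut}(1)--(2), the error term tends to zero and the transport term converges to the one in \eqref{eq:ren}. Since $\phi\le\varphi$ and $\beta$ is concave,
\[
\limsup\int_{\Sigma_+}\beta(f_n^+)\phi\,d\mu\le\int_{\Sigma_+}\beta(f^+)\varphi\,d\mu .
\]
On $\Sigma_-$ we use the bound $\zeta_n(x,v)\le\int_\R|v\cdot\nabla_x\zeta_n|(x+tv,v)\,dt$. The right side depends only on $v$ and on the projection $y$ of $x$ onto $v^\perp$. It tends to zero in $L^1(|v|\,dy\,dv)$ by Proposition~\ref{prop:cut}(1). By the area formula, the image of the finite measure $\one_{|v|\le R}\,d\mu$ under $(x,v)\mapsto(y,v)$ is absolutely continuous. So $\zeta_n\to0$ in $\mu$-measure on $\Sigma_-\cap\{|v|\le R\}$, and $\int_{\Sigma_-}\beta(f_b^n)\phi\,d\mu\to\int_{\Sigma_-}\beta(f_b)\varphi\,d\mu$.

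\medskip\noindent\emph{Step 3. (Collision term)}
We multiply \eqref{eq:ipp} by $\lambda_n$ and integrate in $x$. The remainder tends to zero, and so do the three terms containing $\nabla_v\zeta_n$. For the first one we use \eqref{eq:flux}, the bound $s\beta'(s)^2\lesssim1$ and Proposition~\ref{prop:cut}(2). For the second we use $\gamma(s)\lesssim\min(s,1)$ and Proposition~\ref{prop:cut}(4). For the third we use Proposition~\ref{prop:cut}(2) again.

It remains to study $J_{k,n}(x)=\lambda_n\int(1-\zeta_n)I_k\,dv$ for $k=1,2,3$, where $I_k$ is computed from $f_n$. Let $J_k(x)=\int I_k\,dv$, where $I_k$ is computed from $f$ as in \eqref{eq:I}.

In $J_{3,n}$ the levels $f_n\ge K_n$ are negligible by Proposition~\ref{prop:cut}(3). By \eqref{eq:bite} and Vitali's theorem, $f_n\one_{f_n<K_n}\to f$ in $L^1(\Omega\times B_R)$. Hence $\int_\Omega J_{3,n}\to\int_\Omega J_3$.

By \eqref{eq:gain} and $\lambda_n\le1$ we have $|J_{2,n}|\lesssim(\lambda_nw_n)^{1-4\alpha}+\lambda_nw_n/n^2$. So $(J_{2,n})$ is equi-integrable. For every $L$ we have $(J_{2,n}-J_2)\one_{w_n\le L}\to0$ a.e. This follows from ($*$) where $f(x,\cdot)\ne0$, and from \eqref{eq:rear} where $f(x,\cdot)=0$. Since $|\{w_n>L\}|\lesssim1/L+1/n$, we obtain $\int_\Omega J_{2,n}\to\int_\Omega J_2$.

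Finally, we claim that for every $s>0$ and a.e.\ $x$,
\[
\liminf_{n\to\infty}\big(J_{1,n}(x)+s\lambda_n(x)w_n(x)\big)\ge J_1(x).
\]
This is clear if $f(x,\cdot)=0$ or if the left side is infinite. Otherwise $w_n(x)$ is bounded along a subsequence which realizes the lower limit, and ($*$) applies. The integrand of $J_{1,n}$ is a nonnegative quadratic form in $\nabla_v\sqrt{f_n}$ whose coefficients converge in measure. The claim follows by weak lower semicontinuity. We apply Fatou's lemma and then let $s\to0$, which gives $\liminf\int_\Omega J_{1,n}\ge\int_\Omega J_1$.

Together with Step 2, these three limits give \eqref{eq:ren}. \qed

\end{document}
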